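\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\numberwithin{equation}{section}
\parskip \smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title[Exit time asymptotics in stationary LPP]{Exact asymptotics for the exit time in stationary Last Passage Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
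\maketitle

\begin{abstract}
Let $Z$ be the point at which the geodesic to $((1-\rho)^2N,\rho^2N)$ leaves the axes in stationary exponential Last Passage Percolation. Its tail is known to lie between two bounds of the form $\exp(-ck^3/N^2)$. We determine both $\PP(Z\geq k)$ and $\PP(Z=k)$ up to a factor $1+o(1)$, for every density $\rho$ and uniformly in the whole range $N^{2/3}\ll k\leq(1-\rho)^2N$. As a consequence, the Pr\"ahofer--Spohn scaling function satisfies $f_{\mathrm{KPZ}}(y)\sim\frac{27\sqrt3}{4\pi}|y|^{-4}e^{-8|y|^3/27}$.
\end{abstract}

\section{Introduction}

Stationary exponential Last Passage Percolation (LPP) is one of the standard solvable models of the KPZ class. Many results about it, such as variance bounds \cite{BCS06} and coalescence estimates \cite{Pim16,SS20}, rest on estimates for the exit time $Z$ of its geodesic. For an endpoint at distance of order $N$ in the characteristic direction, $Z$ is of order $N^{2/3}$. Polynomial tail bounds were proved in \cite{BCS06}. Bhatia \cite{Bha20} and, independently, Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS20,EJS23} showed that
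\[
\PP(|Z|\geq rN^{2/3})\leq Ce^{-cr^3}.
\]
A lower bound of the same form, with another constant, is in \cite{SS20,EJS23}.

Sharp constants in the exponent are known for some related quantities. Agarwal and Basu \cite{AB24} found them for the midpoint of the point-to-point geodesic and the endpoint of the point-to-line geodesic, for $r$ up to a small power of $N$. Das, Dauvergne and Vir\'ag \cite{DDV24} proved a large deviation principle for geodesics of the directed landscape. The scaling limit of $Z$ has the density $f_{\mathrm{KPZ}}$ of Pr\"ahofer and Spohn \cite{PS04}. They estimated numerically that $\log f_{\mathrm{KPZ}}(y)\approx-c|y|^3$ with $c=0.295(5)$ and a correction that is sublinear or even logarithmic, and they left the exact behaviour open.

In Theorem \ref{main} we find the tail and the point probabilities of $Z$ up to a factor $1+o(1)$. A single formula covers moderate deviations, large deviations, and the largest values that $Z$ can take. It gives the sharp constant in the bound above (Corollary \ref{moderate}) and the tail of $f_{\mathrm{KPZ}}$ (Corollary \ref{kpz}). In particular $c=8/27=0.296\ldots$, and the correction is logarithmic. As we recall it, the value $8/27$ also arises in the small time limit of the geodesic rate function conjectured in \cite{DDV24}, so we do not claim that value as new. We know of no earlier proof of the sharp exponent for $Z$ at finite $N$, or of the prefactor in any regime.

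The proof combines exponential moment bounds in the style of \cite{EJS20,EJS23} with an exact formula for the law of the passage time on the event $\{Z>0\}$. The formula comes from the RSK correspondence. Adding a corner weight and removing it by analytic continuation is a device from \cite{BR00,FS06}. Exact formulas for the location of the point-to-point geodesic were found by Liu \cite{Liu22} by another route. We do not study the tails of the passage time, which are the other subject of \cite{Bha20}.

\paragraph{\textbf{Outline of the paper}} Section 2 defines the model and states the results. Section 3 collects the results we quote and two elementary lemmas. Section 4 proves a non-asymptotic upper bound, and Section 5 the exact formula. Sections 6 and 7 treat the tail and the point probabilities. Routine computations are in the appendix.

\section{Model definitions and main results}

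Fix $\rho\in(0,1)$ and put $w=1-\rho$.

\begin{definition}[Stationary LPP with density $\rho$]
Place independent weights on $\mathbb{Z}^2_{\geq0}$. The origin has weight $0$. The other weights are exponential, with rate $w$ on the horizontal axis, rate $\rho$ on the vertical axis, and rate $1$ elsewhere. Let $G_{m,n}$ be the largest total weight of an up-right path from the origin to $(m,n)$. Almost surely one path, the geodesic, attains it. Put $Z_{m,n}=k$ if the last point of the geodesic on the axes is $(k,0)$, and $Z_{m,n}=-k$ if it is $(0,k)$.
\end{definition}

\begin{definition}[Rate and prefactor]\label{rate}
Let $m,n\geq1$ be integers with $m/n<w^2/\rho^2$, and put
\[
L(x)=m\log x-n\log(1-x).
\]
Let $h$ be the unique solution in $(0,w/2)$ of
\[
n(w-h)(w-2h)=m(\rho+h)(\rho+2h),
\]
or equivalently of $L'(w-h)=L'(w-2h)$. Define
\[
J=L(w)-2L(w-h)+L(w-2h),\qquad A=L''(w-h),\qquad B=-L''(w-2h).
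\]
These three numbers are positive. Finally, put
\[
\cP=\frac{2\kappa_m\,e^{-J}}{\pi h^4A^{3/2}(A+2B)^{1/2}},\qquad\text{where}\quad\kappa_m=\frac{\sqrt{2\pi m}\,(m/e)^m}{m!}.
\]
\end{definition}

\paragraph{\textbf{Notational comments}} The positive constants $C,c$ depend only on $\rho$ and may change from line to line. A constant $C_r$ may also depend on $r$. We write $a\asymp b$ if $cb\leq a\leq Cb$. The imaginary unit is $\ii$, and all contours are oriented counterclockwise.

\subsection{Statements of results}

\begin{theorem}\label{main}
Let $m,n$ be as in Definition \ref{rate}, let $k\geq1$, and let $Z=Z_{m+k-1,n}$. Then
\begin{enumerate}
\item $\PP(Z\geq k)\leq e^{-J}$,
\item $\PP(Z\geq k)=(1+o(1))\,\cP$,
\item $\PP(Z=k)=(1+o(1))\,\dfrac{h^2}{(w-h)^2}\,\cP$.
\end{enumerate}
Here $o(1)$ tends to $0$ as $J\to\infty$, uniformly in $m,n,k$.
\end{theorem}

Reflection in the diagonal, which exchanges $\rho$ and $1-\rho$, gives the corresponding result for negative exit times.

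Now take the endpoint $v_N=(\lfloor w^2N\rfloor,\lfloor\rho^2N\rfloor)$, so that $m=\lfloor w^2N\rfloor-k+1$ and $n=\lfloor\rho^2N\rfloor$. For large $k$ we have $J\asymp k^3/N^2$. The theorem therefore covers every possible value $k\gg N^{2/3}$. Since $J$ is homogeneous of degree one in $(m,n)$, it also gives the large deviation rate function of $Z_{v_N}/N$. For $k\ll N$ the formula simplifies.

\begin{corollary}\label{moderate}
Let $N^{2/3}\ll k\ll N$ and $\theta=\dfrac{\rho^2}{27(1-\rho)^4}\dfrac{k^3}{N^2}$. Then $J=\theta\,(1+O(k/N))$ and
\[
\PP(Z_{v_N}\geq k)\sim\frac{2}{\sqrt3\,\pi}\,\frac{e^{-J}}{\theta^2},\qquad\PP(Z_{v_N}=k)\sim\frac{3\theta}{k}\,\PP(Z_{v_N}\geq k).
\]
If $k\ll N^{3/4}$, then $e^{-J}$ can be replaced by $e^{-\theta}$.
\end{corollary}

For $\rho=\frac12$, the variable $Z_{v_N}/(2^{1/3}N^{2/3})$ converges in law to the maximizer of $\sqrt2\,\mathcal B(y)+\mathcal A_2(y)-y^2$, where $\mathcal B$ is a two-sided Brownian motion and $\mathcal A_2$ is an independent Airy$_2$ process \cite{Pim16}. This maximizer has the continuous, even density $f_{\mathrm{KPZ}}$ \cite{MT17,Pim22}.

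\begin{corollary}\label{kpz}
As $|y|\to\infty$, $\displaystyle f_{\mathrm{KPZ}}(y)\sim\frac{27\sqrt3}{4\pi}\,|y|^{-4}\,e^{-8|y|^3/27}$.
\end{corollary}

\begin{remark}
The factor $\kappa_m$ matters only for bounded $m$. For $m=1$, part (2) of the theorem reads
\[
\PP(Z_{1,n}>0)\sim\frac{(1+\rho)^3}{\sqrt\pi(1-\rho)^3}\,n^{-3/2}\Big(\frac{4\rho}{(1+\rho)^2}\Big)^n.
\]
This event concerns the length of a busy period of an M/M/1 queue, and the ballot theorem gives the same answer.
\end{remark}

\section{Technical ingredients}

Write $p(m,n)=\PP(Z_{m,n}>0)$, with $p(0,n)=0$. The first fact is standard.

\begin{proposition}\label{shift}
For $m,n,k\geq1$ we have $\PP(Z_{m+k-1,n}\geq k)=p(m,n)$. Hence $\PP(Z_{m+k-1,n}=k)=p(m,n)-p(m-1,n)$.
\end{proposition}

\begin{proof}
By \cite[Lemma 4.2]{BCS06}, the increments of $G$ along column $k-1$ are i.i.d.\ exponential with rate $\rho$. They are independent of the weights to the right of that column. Using them as vertical boundary weights gives a copy of the model with origin $(k-1,0)$. The geodesic of the copy starts horizontally exactly when $Z_{m+k-1,n}\geq k$.
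\end{proof}

For $x,y\in(0,1)$, change the horizontal boundary rate to $x$ and the vertical one to $1-y$. We couple these models by rescaling one family of i.i.d.\ rate one exponentials. Let $H^x$ and $V^y$ be the best weights of paths to $(m,n)$ whose first step is horizontal and vertical, respectively. Put $G^{x,y}=\max(H^x,V^y)$, so that $G_{m,n}=G^{w,w}$.

\begin{proposition}[{\cite{Rai00,EJS23}}]\label{rains}
For $x,y\in(0,1)$, we have $\EE\,e^{(x-y)G^{x,y}}=e^{L(x)-L(y)}$.
\end{proposition}

For vectors $a,b$ of equal length, write $\sC(b;a)=\det[1/(b_j-a_i)]$. The next statement is the RSK correspondence for exponential weights. It describes the top two levels of the continuous Schur process; see \cite{BP08,DW09}.

\begin{proposition}\label{rsk}
Let $a_1,\dots,a_M,b_1,\dots,b_M$ be distinct, with $\max a_i<\min b_j$, and put $\mathsf a=a_M$. Give the sites $(i,j)$ independent exponential weights of rates $b_j-a_i$, and let $\cG(i,j)$ be the passage time from $(1,1)$ to $(i,j)$. Then $(\cG(M-1,M),\cG(M,M))$ has the law of $(\mu_1,\lambda_1)$, where $(\mu,\lambda)$ has density
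\[
\frac{\prod_{i<M}(a_i-\mathsf a)}{\sC(b;a)}\,\det\big[e^{(a_i-\mathsf a)\mu_j}\big]_{i,j<M}\,\det\big[e^{(\mathsf a-b_i)\lambda_j}\big]_{i,j\leq M}
\]
on $\lambda_1>\mu_1>\lambda_2>\dots>\mu_{M-1}>\lambda_M>0$.
\end{proposition}

Since $G_{m,n}$ dominates the passage time from $(1,1)$, the lower tail bound of \cite{LR10} gives the following.

\begin{proposition}\label{LR}
If $m\asymp n$ and $y>0$, then $\PP\big(G_{m,n}\leq(\sqrt m+\sqrt n)^2-yn^{1/3}\big)\leq Ce^{-cy^3}$.
\end{proposition}

We now set up the saddle points. For $m,n$ as in Definition \ref{rate}, put
\[
\gamma=(\sqrt m+\sqrt n)^2,\qquad\zeta=\sqrt{m/\gamma},\qquad\delta=w-\zeta>0,\qquad\Theta=n\delta^3,\qquad g_t(\xi)=\frac{\xi^me^{-t\xi}}{(1-\xi)^n}.
\]
Then
\begin{equation}\label{Lprime}
L'(x)=\gamma+\gamma\,\frac{(x-\zeta)^2}{x(1-x)}.
\end{equation}
For $t>\gamma$, the equation $L'(x)=t$ has two roots $x_-<\zeta<x_+$ in $(0,1)$. Put $A_t=L''(x_+)$ and $B_t=-L''(x_-)$. Since $L'(x)-t=t(x-x_+)(x-x_-)/(x(1-x))$, we have
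\begin{equation}\label{roots}
x_+x_-=\frac mt,\qquad(1-x_+)(1-x_-)=\frac nt,\qquad A_t=\frac{t(x_+-x_-)}{x_+(1-x_+)},\qquad B_t=\frac{t(x_+-x_-)}{x_-(1-x_-)}.
\end{equation}
Define
\[
U(t)=\log\frac{g_t(w)}{g_t(x_+)},\qquad I(t)=\log\frac{g_t(x_-)}{g_t(x_+)},\qquad W=U+I.
\]
Then $U'=x_+-w$, $I'=x_+-x_-$ and $W''=2/A_t+1/B_t$. At $t_*=L'(w-h)$ we have $x_+=w-h$ and $x_-=w-2h$. Thus $W$ is minimal at $t_*$, and $W(t_*)=J$.

Heuristically, $U(t)$ is the cost of keeping $V^w$ below $t$, and $I(t)$ is the cost of pushing $H^w$ above $t$. The next lemma, proved in the appendix, isolates a window around the optimal level $t_*$.

\begin{lemma}\label{window}
We have $J\asymp\Theta$, $m\delta^3\geq c\min(m,\Theta)$ and $m/n\geq c\min(1,\Theta^{-1})$. There are $\gamma<t_0<t_*<t_1$ such that:
\begin{enumerate}
\item $t_1-\gamma\leq Cn\delta^2$ and $\min(t_*-t_0,\,t_1-t_*)\geq cn\delta^2$;
\item $U(t_0)\geq J+c\Theta$, $I(t_0)\geq c\Theta$, $W(t_1)\geq J+c\Theta$ and $W'(t_1)\geq\delta/2$;
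\item for $t\in[t_0,t_1]$,
\[
t\asymp n,\quad x_+\asymp1,\quad x_-\asymp\frac mn,\quad w-x_+\asymp x_+-x_-\asymp\delta,\quad A_t\asymp n\delta,\quad B_t\asymp\frac{n^2\delta}{m},\quad W''\asymp\frac1{n\delta}.
\]
\end{enumerate}
\end{lemma}

In particular $h\asymp\delta$, and for $\Theta\geq1$,
\begin{equation}\label{size}
\cP\asymp\sqrt{m/n}\;\Theta^{-2}e^{-J}\geq c\,\Theta^{-5/2}e^{-J}.
\end{equation}
So errors of size $e^{-J-c\Theta}$ are negligible.

Our contours will be the circles $\Gamma^+_x=\{|u-1|=1-x\}$ and $\Gamma^-_y=\{|z|=y\}$. On them, $\sigma$ denotes signed arclength from $x$ and from $y$, respectively.

\begin{lemma}\label{circles}
Let $x,y\in(0,1)$, and suppose that $D_+=(t-m/x^2)/(1-x)$ and $D_-=(t-n/(1-y)^2)/y$ are nonnegative. Then
\[
\Big|\frac{g_t(u)}{g_t(x)}\Big|\leq e^{-2D_+\sigma^2/\pi^2}\ \text{ on }\Gamma^+_x,\qquad\Big|\frac{g_t(y)}{g_t(z)}\Big|\leq e^{-2D_-\sigma^2/\pi^2}\ \text{ on }\Gamma^-_y.
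\]
If $(x,y)=(x_+,x_-)$, then $D_+=A_t$ and $D_-=B_t$.
\end{lemma}

\begin{proof}
For $u=1-(1-x)e^{\ii\phi}$ we have $|u|^2=x^2+2(1-x)(1-\cos\phi)$. Using $\log(1+s)\leq s$, we get
\[
\log|g_t(u)/g_t(x)|\leq-(1-x)^2D_+(1-\cos\phi).
\]
Now use $1-\cos\phi\geq2\phi^2/\pi^2$. The second bound follows in the same way from $|1-ye^{\ii\phi}|^2=(1-y)^2+2y(1-\cos\phi)$. For the last claim, substitute $t=L'(x_\pm)$.
\end{proof}

\section{Upper bound for the exit time}

We follow the scheme of \cite{EJS23}, and use Harris' inequality to separate the two exponential factors.

\begin{proof}[Proof of (1) in Theorem \ref{main}]
Let $x=w-h$ and $y=w-2h$. On $\{Z_{m,n}>0\}$ we have $H^x\geq H^w>V^w\geq V^y$, and so $G^{x,y}=G^{x,w}$. Both passage times are increasing functions of the underlying independent weights. By Harris' inequality and Proposition \ref{rains},
\[
p(m,n)\leq\EE\big[e^{hG^{x,y}}e^{-hG^{x,w}}\big]\leq e^{L(x)-L(y)}\,e^{L(x)-L(w)}=e^{-J}.\qedhere
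\]
\end{proof}

The same tools control small passage times.

\begin{lemma}\label{low}
If $0<y<x<w$ and $g_t(x)<g_t(y)$, then
\[
\PP(G_{m,n}\leq t)\leq\frac{g_t(x)/g_t(w)}{1-g_t(x)/g_t(y)}.
\]
\end{lemma}

\begin{proof}
By Markov's inequality and Proposition \ref{rains},
\[
\PP(G^{x,w}\leq t)\leq\frac{g_t(x)}{g_t(w)},\qquad\PP(H^x>t)\leq\PP(G^{x,y}>t)\leq\frac{g_t(x)}{g_t(y)}.
\]
Harris' inequality gives $\PP(G^{x,w}\leq t)\geq\PP(H^x\leq t)\,\PP(V^w\leq t)$. Finally, $G_{m,n}\geq V^w$.
\end{proof}

\section{An exact formula}

For vectors $a,b$ of equal length and a number $\mathsf a$, put
\[
Q_{\mathsf a}(b;a)=\tfrac12(p_2-p_1^2),\qquad p_l=\sum_j(b_j-\mathsf a)^l-\sum_i(a_i-\mathsf a)^l.
\]
Let $0<y<x<w$. For a function $F$ of $u=(u_1,\dots,u_d)$ and $z=(z_1,\dots,z_{d-1})$, define
\[
T_d[F](t)=\frac{1}{d!(d-1)!\,g_t(w)}\oint\prod_{j=1}^d\frac{g_t(u_j)\,\dd u_j}{2\pi\ii}\oint\prod_{i=1}^{d-1}\frac{\dd z_i}{2\pi\ii\,g_t(z_i)}\;\sC(u;z,w)^2\,Q_w(u;z,w)\,F.
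\]
Here $u_j\in\Gamma^+_x$ and $z_i\in\Gamma^-_y$, and $(z,w)$ is the vector $z$ with $w$ appended.

\begin{proposition}\label{formula}
For $m\geq0$ and $n\geq1$, the measure $\PP(Z_{m,n}>0,\,G_{m,n}\in\dd t)$ has density $\sum_{d\geq2}T_d[1](t)$ on $(0,\infty)$.
\end{proposition}

\begin{proof}
For $m=0$ both sides vanish, so let $m\geq1$.

\emph{Step 1: a determinant.} Work in the setting of Proposition \ref{rsk}. Put $X=\cG(M-1,M)$ and $\mathcal H=\{X>\cG(M,M-1)\}$. The difference $\cG(M,M)-X$ is the sum of $(\cG(M,M-1)-X)^+$ and an independent exponential of rate $b_M-\mathsf a$. By dominated convergence, for a bounded interval $E$,
\[
\lim_{\epsilon\downarrow0}\epsilon^{-1}\PP\big(X\in E,\ \cG(M,M)-X\leq\epsilon\big)=(b_M-\mathsf a)\,\PP(\mathcal H,\,X\in E).
\]
Hence $\PP(\mathcal H,\,X\in\dd t)$ has a density $\Phi(t)$, and $(b_M-\mathsf a)\Phi(t)$ is the joint density of $(\mu_1,\lambda_1)$ at $(t,t)$.

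Set $\mu_1=\lambda_1=t$, and integrate each $\mu_j$ with $j\geq2$ over $(\lambda_{j+1},\lambda_j)$. This turns $\prod_{i<M}(a_i-\mathsf a)\det[e^{(a_i-\mathsf a)\mu_j}]$ into the $M\times M$ determinant with first column $(a_i-\mathsf a)e^{(a_i-\mathsf a)t}$ and other columns $e^{(a_i-\mathsf a)\lambda_j}$, $2\leq j\leq M$. Indeed, the last row of this matrix is $(0,1,\dots,1)$, and one subtracts consecutive columns.

Expand both determinants along their first columns, and integrate over $t>\lambda_2>\dots>\lambda_M>0$ by Andr\'eief's identity. The result is
\begin{equation}\label{det}
(b_M-\mathsf a)\Phi(t)=\frac{1}{\sC(b;a)}\,\partial_\epsilon\Big|_{\epsilon=0}\det\Big[\frac1{b_j-a_i}-e^{-t(b_j-a_i)}\Big(\frac1{b_j-a_i}-\epsilon(a_i-\mathsf a)\Big)\Big].
\end{equation}

\emph{Step 2: expansion.} Let $R(\xi)=\prod_i(\xi-a_i)/\prod_j(\xi-b_j)$, and write
\[
R(\xi)=1+\sum_j\frac{\beta_j}{\xi-b_j},\qquad\frac1{R(\xi)}=1-\sum_i\frac{\alpha_i}{\xi-a_i}.
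\]
The inverse of the Cauchy matrix $[1/(b_j-a_i)]$ has $(j,i)$ entry $\beta_j\alpha_i/(b_j-a_i)$. Since $R(a_i)=0$, these entries sum over $j$ to $\alpha_i$. Comparing coefficients of $(\xi-\mathsf a)^{-2}$ in the expansion of $1/R$ at infinity gives $\sum_i\alpha_i(a_i-\mathsf a)=Q_{\mathsf a}(b;a)$. By Jacobi's formula,
\[
\partial_\epsilon\big|_{\epsilon=0}\det\Big[\frac1{b_j-a_i}-\epsilon(a_i-\mathsf a)\Big]=-\sC(b;a)\,Q_{\mathsf a}(b;a).
\]
This did not use $\mathsf a=a_M$, so it also holds for every square submatrix.

Multiply the matrix in \eqref{det} by the inverse of the Cauchy matrix, expand in principal minors, and apply the Cauchy--Binet formula. We obtain
\begin{equation}\label{sum}
(b_M-\mathsf a)\Phi(t)=\sum_{|\cI|=|\cJ|\geq1}(-1)^{|\cI|-1}\,\sC(b_\cJ;a_\cI)^2\,Q_{\mathsf a}(b_\cJ;a_\cI)\prod_{j\in\cJ}\beta_je^{-tb_j}\prod_{i\in\cI}\alpha_ie^{ta_i}.
\end{equation}

\emph{Step 3: rectangles.} Take $M>\max(m,n)$. Put $a_i=-iK$ for $i<M-m$ and $b_j=jK$ for $j<M-n$, and let $K\to\infty$. The weights in these columns and rows tend to zero, which leaves an $(m+1)\times(n+1)$ array.

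The terms of \eqref{sum} that contain one of these indices are $O(K^{O(1)}e^{-tK})$, locally uniformly in $t>0$. In the other terms, the diverging parameters contribute factors that tend to $1$. So \eqref{sum} holds for the rectangular array, with $R$ formed from its own parameters.

\emph{Step 4: contours.} Take $b_M=w$ and $\mathsf a\in(x,w)$. Take the other $m$ column parameters near $0$ and the other $n$ row parameters near $1$. Let $R_0(\xi)=R(\xi)(\xi-w)/(\xi-\mathsf a)$, so that $\alpha_M=(w-\mathsf a)/R_0(\mathsf a)$. We claim that
\begin{equation}\label{pre}
\Phi(t)=\sum_{d\geq1}\frac{e^{t\mathsf a}}{d!(d-1)!\,R_0(\mathsf a)}\oint\prod_{j=1}^d\frac{R(u_j)e^{-tu_j}\,\dd u_j}{2\pi\ii}\oint\prod_{i=1}^{d-1}\frac{e^{tz_i}\,\dd z_i}{2\pi\ii\,R(z_i)}\;\sC(u;z,\mathsf a)^2\,Q_{\mathsf a}(u;z,\mathsf a).
\end{equation}
Evaluate the right side by residues. Each $z_i$ has simple poles at the column parameters other than $\mathsf a$. Each $u_j$ has simple poles at the row parameters and at $\mathsf a$. The factor $\sC^2$ forces different variables to use different poles, so only $d\leq m+1$ contributes.

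If no $u_j$ uses $\mathsf a$, we get $(w-\mathsf a)^{-1}$ times the terms of \eqref{sum} with $|\cI|=d$ and $M\in\cI$. Otherwise there are $d$ choices for the variable that uses $\mathsf a$. Its residue gives the factor $R_0(\mathsf a)e^{-t\mathsf a}/(\mathsf a-w)$ and removes the pair $(u_j,\mathsf a)$ from $\sC^2$ and $Q_{\mathsf a}$. We then get $(w-\mathsf a)^{-1}$ times the terms with $|\cI|=d-1$ and $M\notin\cI$. This proves \eqref{pre}.

Finally let $\mathsf a\uparrow w$, and let the other parameters tend to $0$ and $1$. Both $R$ and $R_0$ tend to $(-1)^n\xi^m(1-\xi)^{-n}$, and the signs cancel. So the $d$-th term of \eqref{pre} tends to $T_d[1](t)$, locally uniformly in $t$. The term $d=1$ vanishes because $Q_w(u_1;w)=0$. The corner weight does not enter $X$ or $\mathcal H$. After the array is rotated by $180$ degrees, $X$ converges to $H^w$ and $\mathcal H$ to $\{H^w>V^w\}=\{Z_{m,n}>0\}$.
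\end{proof}

\section{Tail asymptotics}

We treat $p(m,n)$ and its differences in $m$ together. For a Borel set $E$ and $0\leq j\leq m$, put
\[
q_E(j)=\PP\big(Z_{m-j,n}>0,\ G_{m-j,n}+j/w\in E\big),\qquad\Delta q_E(j)=q_E(j)-q_E(j+1).
\]
By Proposition \ref{shift}, parts (2) and (3) of Theorem \ref{main} concern $q_{\mathbb R}(0)$ and $\Delta q_{\mathbb R}(0)$.

Let $\chi(\xi)=(\xi/w)e^{1-\xi/w}$. Then $\chi(w)=1$, $\chi'(w)=0$, and $\chi\leq1$ on $(0,\infty)$. Replacing $(m,t)$ by $(m-j,\,t-j/w)$ multiplies $g_t$ by a constant times $\chi^{-j}$. So for $r+j\leq m$ and $E\subset((r+j)/w,\infty)$, Proposition \ref{formula} gives
\begin{equation}\label{diff}
\Delta^rq_E(j)=\int_E\sum_{d\geq2}T_d\big[Y^j(1-Y)^r\big](t)\,\dd t,\qquad Y=\frac{\prod_{i=1}^{d-1}\chi(z_i)}{\prod_{i=1}^d\chi(u_i)}.
\end{equation}

We first record a general bound. Suppose that $x\geq c$ and $\min(x-y,\,w-x)\geq\varepsilon>0$. Let $\Sigma$ be the sum of $|\xi-w|^2$ over the $2d-1$ integration variables $\xi$. Then
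\[
|Q_w|\leq d\,\Sigma,\qquad|Y|\leq e^{C\Sigma},\qquad|1-Y|\leq C\Sigma e^{C\Sigma},\qquad|\sC(u;z,w)|^2\leq d^d\varepsilon^{-2d},
\]
the last by Hadamard's inequality. Let $\nu_+=|g_t(u)/g_t(x)|\,|\dd u|$ and $\nu_-=|g_t(y)/g_t(z)|\,|\dd z|$. Since $d^d\leq e^dd!$ and $\Sigma^{r+1}\leq(2d)^r\sum_\xi|\xi-w|^{2r+2}$, we get
\begin{equation}\label{master}
\big|T_d[Y^j(1-Y)^r]\big|\leq\frac{C_r\,C^d\varepsilon^{-2d}}{(d-1)!}\,\frac{g_t(x)^d}{g_t(w)g_t(y)^{d-1}}\int\Big(\sum_\xi|\xi-w|^{2r+2}\Big)e^{C(r+j)\Sigma}\,\dd\nu_+^{\otimes d}\,\dd\nu_-^{\otimes(d-1)}.
\end{equation}

\begin{lemma}\label{outside}
If $\Theta$ is large and $0\leq j\leq\min(m,\delta^{-2})$, then $q_{(-\infty,t_0]}(j)\leq Ce^{-J-c\Theta}$.
\end{lemma}

\begin{proof}
The case $j=m$ is trivial. Otherwise apply Lemma \ref{low} to $(m-j,n)$ at the level $t_0-j/w$, with $x=x_+(t_0)$ and $y=x_-(t_0)$. For $j=0$, the two ratios in that lemma are $e^{-U(t_0)}$ and $e^{-I(t_0)}$. For general $j$, each is multiplied by at most $\chi(x)^{-j}\leq e^{Cj\delta^2}\leq C$. Now use Lemma \ref{window}(2).
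\end{proof}

\begin{lemma}\label{errors}
For $r\in\{0,1\}$ and large $\Theta$,
\[
\Big|\Delta^rq_{(t_0,\infty)}(0)-\int_{t_0}^{t_1}T_2[(1-Y)^r](t)\,\dd t\Big|\leq C\delta^{2r}e^{-J-c\Theta}.
\]
\end{lemma}

\begin{proof}
For $t\in[t_0,t_1]$ take $(x,y)=(x_+,x_-)$ and $\varepsilon=c\delta$. We have $A_t,B_t\geq cn\delta\geq c\delta^{-2}$ and $|\xi-w|\leq C\delta+|\sigma|$. Lemma \ref{circles} therefore gives $\int|\xi-w|^{2s}\dd\nu_\pm\leq C\delta^{1+2s}$ for $s=0,1,2$. Also $e^{C\Sigma}\leq C^d$. So \eqref{master} yields
\begin{equation}\label{Td}
\big|T_d[(1-Y)^r](t)\big|\leq\frac{C^d}{(d-1)!}\,\delta^{1+2r}e^{-W(t)-(d-2)I(t)}.
\end{equation}
On the window, $W\geq J$ and $I\geq c\Theta$, and its length is at most $Cn\delta^2$. Hence the terms with $d\geq3$ contribute at most $C\Theta\delta^{2r}e^{-J-c\Theta}$ there.

For $t>t_1$, keep the contours used at $t_1$. On them,
\[
\operatorname{Re}\Big(\sum u_i-\sum z_i-w\Big)\geq2x_+-x_--w=W'(t_1)\geq\delta/2.
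\]
So $|T_d[(1-Y)^r](t)|$ is at most $e^{-\delta(t-t_1)/2}$ times the right side of \eqref{Td} at $t_1$. Summing over $d\geq2$ and integrating over $t>t_1$ gives at most $C\delta^{2r}e^{-W(t_1)}\leq C\delta^{2r}e^{-J-c\Theta}$.
\end{proof}

It remains to evaluate the term $d=2$.

\begin{lemma}\label{T2}
For $r\in\{0,1\}$, as $\Theta\to\infty$,
\[
\int_{t_0}^{t_1}T_2[(1-Y)^r](t)\,\dd t=(1+o(1))\Big(\frac{h}{w-h}\Big)^{2r}\cP.
\]
\end{lemma}

\begin{proof}
It suffices to consider sequences $(m,n)$ along which $m$ is constant or $m\to\infty$. Since $Q_w(u_1,u_2;z,w)=-(u_1-z)(u_2-z)$, Cauchy's determinant formula gives
\[
T_2[F]=-\frac1{2g_t(w)}\oint\!\oint\!\oint(u_1-u_2)^2\,\Xi\,F\,\frac{g_t(u_1)g_t(u_2)}{g_t(z)}\,\frac{\dd u_1\dd u_2\dd z}{(2\pi\ii)^3},
\]
where
\[
\Xi=\frac{(z-w)^2}{(u_1-w)^2(u_2-w)^2(u_1-z)(u_2-z)}.
\]
Let $\Xi_t$ and $Y_t$ be the values of $\Xi$ and $Y$ at $(u_1,u_2,z)=(x_+,x_+,x_-)$.

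\emph{The contour integrals.} Take any sequence of $t\in[t_0,t_1]$, and use the circles through $x_\pm$. Write the three arclengths as $s_1A_t^{-1/2}$, $s_2A_t^{-1/2}$ and $s_3B_t^{-1/2}$. Both scales are $O(\delta\Theta^{-1/2})=o(\delta)$. So for fixed $(s_1,s_2,s_3)$,
\[
\Xi/\Xi_t\to1,\qquad Y=Y_t+o(\delta^2),\qquad A_t(u_1-u_2)^2\to-(s_1-s_2)^2,\qquad\frac{g_t(u_i)}{g_t(x_+)}\to e^{-s_i^2/2}.
\]
The second limit holds because $\chi'(\xi)=O(|\xi-w|)$. The last holds because $L'''=O(n)$ near $x_+$ and $nA_t^{-3/2}\asymp\Theta^{-1/2}$. Moreover, $|\Xi|/\Xi_t$, $\delta^{-2}|1-Y|$ and $A_t|u_1-u_2|^2$ are at most $C(1+s_1^2+s_2^2+s_3^2)$. Together with Lemma \ref{circles}, this justifies dominated convergence.

For the $z$-integral we claim that
\begin{equation}\label{zint}
\oint\frac{g_t(x_-)}{g_t(z)}\frac{\dd z}{2\pi\ii}=(1+o(1))\frac{\kappa_m}{\sqrt{2\pi B_t}}.
\end{equation}
Suppose that $m\to\infty$. Then $\kappa_m\to1$ and $m\delta^3\to\infty$, and the range of $s_3$, which is of order $\sqrt{m\delta}$, exhausts $\mathbb R$. The cubic Taylor term is of order
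\[
(m/x_-^3+n)B_t^{-3/2}\leq C(m\delta^3)^{-1/2}.
\]
So $g_t(x_-)/g_t(z)\to e^{-s_3^2/2}$, and \eqref{zint} follows.

Suppose instead that $m$ is constant. Then $nx_-^2\to0$ and $x_-^2B_t\to m$. For $z=x_-e^{\ii\phi}$, the equation $t=L'(x_-)$ gives
\[
g_t(x_-)/g_t(z)=\exp\big(m(e^{\ii\phi}-1-\ii\phi)+O(nx_-^2)\big).
\]
The integral is therefore $(1+o(1))\,x_-m^me^{-m}/m!$, which is again \eqref{zint}.

Since $\iint(s_1-s_2)^2e^{-(s_1^2+s_2^2)/2}\,\dd s_1\dd s_2=4\pi$, we conclude that uniformly in $t\in[t_0,t_1]$,
\begin{equation}\label{T2t}
T_2[(1-Y)^r](t)=\big((1-Y_t)^r+o(\delta^{2r})\big)\,\Lambda(t)\,e^{-W(t)},\qquad\Lambda(t)=\frac{\kappa_m\,\Xi_t}{(2\pi)^{3/2}A_t^2B_t^{1/2}}.
\end{equation}

\emph{The integral over $t$.} Put $t=t_*+sW''(t_*)^{-1/2}$. By Lemma \ref{window}, the range of $s$ exhausts $\mathbb R$. On that range, $\Lambda(t)\asymp\Lambda(t_*)$, $|1-Y_t|\leq C\delta^2$ and $W(t)\geq J+cs^2$.

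Fix $s$. Then $t/t_*\to1$, and $x_\pm$ differ from their values at $t_*$ by $O((n\delta)^{-1/2})=o(\delta)$. By \eqref{roots}, the quantities $x_-$, $A_t$, $B_t$ and $\Xi_t$ change by factors $1+o(1)$. Also $Y_t=Y_{t_*}+o(\delta^2)$ and $W(t)-J\to s^2/2$. At $t_*$ we have
\[
\Xi_{t_*}=\frac4{h^4},\qquad1-Y_{t_*}=1-\frac{w(w-2h)}{(w-h)^2}=\frac{h^2}{(w-h)^2}\asymp\delta^2,\qquad W''(t_*)=\frac{A+2B}{AB}.
\]
Hence $\Lambda(t_*)\sqrt{2\pi/W''(t_*)}\,e^{-J}=\cP$, and the lemma follows from \eqref{T2t} by dominated convergence.
\end{proof}

\begin{proof}[Proof of (2) in Theorem \ref{main}]
Recall that $J\asymp\Theta$. Combine Lemma \ref{outside} for $j=0$ with Lemmas \ref{errors} and \ref{T2} for $r=0$. The errors are $o(\cP)$ by \eqref{size}.
\end{proof}

\section{Point probabilities}

The main term in (3) has an extra factor of order $\delta^2$, and this can be as small as about $n^{-2/3}$. Lemma \ref{outside} is then too weak, and we need the following.

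\begin{proposition}\label{lowdiff}
For large $\Theta$, we have $|\Delta q_{(-\infty,t_0]}(0)|\leq C\delta^2e^{-J-c\Theta}$.
\end{proposition}

Since $\delta^2\geq n^{-2/3}$, this follows from Lemma \ref{outside} when $\Theta\geq K\log n$ for a large constant $K=K(\rho)$. For the rest of the section we assume $\Theta<K\log n$. Then, as $\Theta\to\infty$, we have $n\to\infty$, $\delta\to0$ and $m\asymp n$.

We cut $(-\infty,t_0]$ into slices. On each slice the probabilities are very small, while \eqref{diff} gives a crude bound on their high order differences. We then interpolate between the two bounds. Let $\ell_*=\lfloor\log n\rfloor$ and
\[
E_1=(\gamma-n^{1/3},\,t_0],\qquad E_\ell=(\gamma-\ell n^{1/3},\,\gamma-(\ell-1)n^{1/3}]\quad(2\leq\ell\leq\ell_*),\qquad E_\infty=(-\infty,\,\gamma-\ell_*n^{1/3}].
\]

\begin{lemma}\label{slices}
There are constants $c_1,C_*$, depending only on $\rho$, such that for large $\Theta$ and $1\leq\ell\leq\ell_*$:
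\begin{enumerate}
\item $q_{E_\ell}(j)\leq Ce^{-J-c_1(\Theta+\ell^3)}$ and $q_{E_\infty}(j)\leq Ce^{-c\ell_*^3}$, for $0\leq j\leq\delta^{-2}$;
\item $|\Delta^rq_{E_\ell}(j)|\leq C_r\,\delta^{2r}e^{C_*(\Theta+\ell^3)}$, for $r,j\geq0$ with $r+j\leq\delta^{-2}/\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\leq\delta^{-2}$,
\[
(\sqrt{m-j}+\sqrt n)^2=\gamma-j/\zeta+O(j^2/n)=\gamma-j/w+O(\delta^{-1}),
\]
and $\delta^{-1}\leq n^{1/3}$. So Proposition \ref{LR} gives $q_{E_\ell}(j)\leq Ce^{-c\ell^3}$, as well as the bound for $E_\infty$. Lemma \ref{outside} gives $q_{E_\ell}(j)\leq Ce^{-J-c\Theta}$. Since $J\leq C\Theta$, a geometric mean of the two bounds, with small weight on the first, proves (1).

For (2), apply \eqref{master} with $\varepsilon=n^{-1/3}/\ell\leq\delta/2$, $x=\zeta+\varepsilon$ and $y=\zeta-\varepsilon$. Let $t\in E_\ell$. By \eqref{Lprime} and Lemma \ref{window}(1),
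\[
\log\frac{g_t(x)}{g_t(y)}=\int_y^x(L'-t)\leq2\varepsilon(Cn\varepsilon^2+\ell n^{1/3})\leq C,\qquad\log\frac{g_t(x)}{g_t(w)}=\int_x^w(t-L')\leq\delta(t_0-\gamma)\leq C\Theta.
\]
Both $m/x^2$ and $n/(1-y)^2$ are at most $\gamma-cn\varepsilon$, while $\ell n^{1/3}=o(n\varepsilon)$. So $D_\pm\geq cn\varepsilon$ in Lemma \ref{circles}.

Next, $|\xi-w|^2\leq C(\delta^2+\sigma^2)$ and $r+j\leq\delta^{-2}/\ell=\Theta^{-2/3}n\varepsilon$. For large $\Theta$, the factor $e^{C(r+j)|\xi-w|^2}$ is therefore at most $Ce^{D_\pm\sigma^2/\pi^2}$, with $C$ independent of $r$. Also $(n\varepsilon)^{-1}\leq\ell\delta^2$. Hence
\[
\int e^{C(r+j)|\xi-w|^2}\dd\nu_\pm\leq\frac{C}{\sqrt{n\varepsilon}},\qquad\int|\xi-w|^{2r+2}e^{C(r+j)|\xi-w|^2}\dd\nu_\pm\leq\frac{C_r(\ell\delta^2)^{r+1}}{\sqrt{n\varepsilon}}.
\]
Since $n\varepsilon^3=\ell^{-3}$ and $\sqrt{n\varepsilon}\leq n^{1/3}$, we obtain
\[
\big|T_d[Y^j(1-Y)^r](t)\big|\leq C_r\,(\ell\delta^2)^{r+1}\,n^{1/3}e^{C\Theta}\,\frac{(C\ell^3)^d}{(d-1)!}.
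\]
Sum over $d$ and integrate over $E_\ell$, which has length at most $Cn\delta^2$. As $n^{4/3}\delta^4=\Theta^{4/3}$, statement (2) follows from \eqref{diff}.
\end{proof}

We use a discrete Landau--Kolmogorov inequality, proved in the appendix.

\begin{lemma}\label{LK}
Let $r\geq2$ and $s\geq1$ be integers, and let $q$ be a real function on $\{0,\dots,rs\}$. Then
\[
|\Delta q(0)|\leq C_r\Big(s^{-1}\max_{j\leq rs}|q(j)|+s^{r-1}\max_{j\leq rs-r}|\Delta^rq(j)|\Big).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{lowdiff}]
Write $\Theta_\ell=\Theta+\ell^3$ and $\tau=\delta^{-2}e^{-c_1\Theta_\ell/2}$. Choose $r=r(\rho)\geq2$ so large that
\[
\big((r-1)c_1/2-C_*\big)\Theta_\ell\geq J+c_1\Theta_\ell/2.
\]
This is possible because $J\leq C\Theta$. We claim that
\begin{equation}\label{oneslice}
|\Delta q_{E_\ell}(0)|\leq C\delta^2e^{-J-c_1\Theta_\ell/2}.
\end{equation}
If $\tau\leq1$, this is immediate from Lemma \ref{slices}(1). Otherwise take $s=\lceil\tau\rceil\leq2\tau$. For large $\Theta$ we have $rs\leq\delta^{-2}/\ell$, so Lemmas \ref{slices} and \ref{LK} give
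\[
|\Delta q_{E_\ell}(0)|\leq C\big(\tau^{-1}e^{-J-c_1\Theta_\ell}+\tau^{r-1}\delta^{2r}e^{C_*\Theta_\ell}\big).
\]
By the choice of $r$, this proves \eqref{oneslice}. Now sum over $\ell\leq\ell_*$. The set $E_\infty$ contributes at most $Ce^{-c\ell_*^3}\leq C\delta^2e^{-J-\Theta}$, because $\Theta<K\log n$.
\end{proof}

\begin{proof}[Proof of (3) in Theorem \ref{main}]
Combine Proposition \ref{lowdiff} with Lemmas \ref{errors} and \ref{T2} for $r=1$. By \eqref{size}, the errors are $o(\delta^2\cP)$, and $h/(w-h)\asymp\delta$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{window}]
Let $\gamma<t\leq L'(w)$ and $\xi=x_+-\zeta\in(0,\delta]$. By \eqref{roots}, $n\leq t\leq n/\rho^2$. We have $x_-(1-x_-)\leq x_+(1-x_+)/\rho$, so \eqref{Lprime} gives $\zeta-x_-\leq\rho^{-1/2}\xi$. Thus
\[
\xi\leq x_+-x_-\leq C'\xi,\qquad C'=1+\rho^{-1/2}.
\]
Also $\xi/x_+\leq\delta/w$. By \eqref{Lprime} and \eqref{roots}, it follows that
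\[
n\xi\leq A_t\leq Cn\delta,\qquad n\xi^2\leq t-\gamma\leq Cn\delta\xi.
\]
At $t_*$ we have $\delta-\xi=x_+-x_-$, and so $\delta/(1+C')\leq\xi\leq\delta/2$. Since $W''\geq2/A_t$,
\begin{equation}\label{convex}
W(t)\geq J+c(t-t_*)^2/(n\delta).
\end{equation}
In particular, $U(\gamma)=W(\gamma)\geq J+c'\Theta$ for some $c'=c'(\rho)>0$.

Define $t_1$ by $\xi=3\delta/4$, and $t_0$ by $\xi=\eta\delta$. Here $\eta\leq1/(2+2C')$ depends only on $\rho$ and is so small that $\delta(t_0-\gamma)\leq c'\Theta/2$. Since $|U'|\leq\delta$, we get $U(t_0)\geq J+c'\Theta/2$.

The bounds $\dd t/\dd\xi=A_t\geq n\xi$ and $\dd I/\dd\xi\geq n\xi^2$ give the lower bounds in (1) and $I(t_0)\geq c\Theta$. The bound on $W(t_1)$ follows from \eqref{convex}, and $W'(t_1)\geq3\delta/4-\delta/4$. On $[t_0,t_1]$ we have $x_+\geq\eta w$, so (3) follows from \eqref{roots} and $m\leq Cn$.

The function $U$ decreases to $0$ at $L'(w)$. Hence
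\[
I(t_0)\leq J\leq U(\gamma)\leq\delta(L'(w)-\gamma)\leq C\Theta,
\]
and $J\asymp\Theta$. Finally, either $\delta\leq w/2$ and $m\asymp n$, or $\delta>w/2$ and $\Theta\asymp n$. In both cases the two remaining inequalities hold.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LK}]
Let $P$ be the polynomial of degree less than $r$ that agrees with $q$ at $0,\dots,r-1$. Summing $r$ times gives $|q-P|\leq(rs)^r\max|\Delta^rq|$ on $\{0,\dots,rs\}$. Lagrange interpolation at $0,s,\dots,(r-1)s$ gives
\[
|\Delta q(0)|=|P(0)-P(1)|\leq C_rs^{-1}\max_{0\leq i<r}|P(is)|.
\]
Combining the two bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{moderate}]
We have $m/n=\zeta^2/(1-\zeta)^2$, which is convex and increasing in $\zeta$. So $\delta\asymp k/N$ and $J\asymp k^3/N^2$ for all large $k\leq w^2N$. For $N^{2/3}\ll k\ll N$, Taylor expansion gives
\[
\delta=\frac{\rho k}{2wN}(1+O(\delta)),\qquad L''(x)=\frac{2N}{w\rho}(x-\zeta)(1+O(\delta))\quad\text{for }|x-\zeta|\leq C\delta.
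\]
Use $L'(w-h)=L'(w-2h)$ and $J=\int_0^h\!\int_0^hL''(w-s-s')\,\dd s\,\dd s'$. Up to factors $1+O(\delta)$, we find
\[
h=\frac{2\delta}3,\qquad A=B=\frac{Nh}{w\rho},\qquad J=h^2A=\theta,\qquad\frac{h^2}{(w-h)^2}=\frac{3\theta}k.
\]
Substitute these in Theorem \ref{main}. For the last claim, $J-\theta=O(k^4/N^3)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{kpz}]
Let $\rho=\frac12$ and $k=2^{1/3}yN^{2/3}$, so that $\theta=8y^3/27$. Put
\[
\varphi(y)=\frac{2}{\sqrt3\,\pi}\,\frac{3}{\theta y}\,e^{-\theta}=\frac{27\sqrt3}{4\pi}\,y^{-4}e^{-8y^3/27}.
\]
Let $\epsilon>0$. By the uniformity in Theorem \ref{main}(3) and the preceding computation, there is $y_0$ with the following property. For each compact interval $E\subset(y_0,\infty)$ and all large $N$, the quantity $2^{1/3}N^{2/3}\,\PP(Z_{v_N}=k)$ lies between $(1-\epsilon)\varphi(y)$ and $(1+\epsilon)\varphi(y)$ whenever $y\in E$.

Summing over $k$ and letting $N\to\infty$, we find that $\int_Ef_{\mathrm{KPZ}}$ lies between $(1-\epsilon)\int_E\varphi$ and $(1+\epsilon)\int_E\varphi$. Since $f_{\mathrm{KPZ}}$ is continuous and even, the corollary follows.
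\end{proof}

\end{document}
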